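\documentclass[a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}

\title{Which duality relations in stochastic population models\\ have a graphical representation?}
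\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent AMS Subject classification: 60K35, 60J25, 60J80

\begin{abstract}
We determine all moment dualities and all Laplace dualities of non-explosive one-dimensional Markov processes that are scaling limits of the forward and backward processes in a graphical representation. The mechanisms may involve any number of individuals. In both cases the answer is a formula of L\'evy--Khintchine type for the generator. Branching with a L\'evy--Khintchine interaction has such a representation, while branching with collision jumps and the self-duality of the resampling-selection model have none. An example shows that the characterisation of Laplace dualities fails if explosion is allowed.
\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\ge0}$ and $Y=(Y_t)_{t\ge0}$ be Markov processes with c\`adl\`ag paths in state spaces $E_1$ and $E_2$. A duality between them is an identity $\E^x[H(X_t,y)]=\E^y[H(x,Y_t)]$, valid for all $x\in E_1$, $y\in E_2$ and $t\ge0$, where the superscript is the starting point. We call $(X,Y)$ a \emph{moment pair} if $E_1=\N_0$, $E_2=[0,1]$ and $H(n,y)=(1-y)^n$. We call it a \emph{Laplace pair} if $E_1=E_2=[0,\infty)$ and $H(x,y)=e^{-xy}$. A constant in the exponent can be absorbed in $Y$. Since the paths are c\`adl\`ag in these spaces, the processes do not explode.

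Alkemper and Hutzenthaler \cite{AH07} gave a common explanation for two such pairs. One is the branching-coalescing particle process with the resampling-selection model \cite{AS05}; the other consists of two logistic Feller diffusions \cite{HW07}. They built processes $X^N$ and $Y^N$ on the subsets of $\{1,\dots,N\}$ by reading one graphical representation forwards and backwards, so that
\begin{equation}\label{wedge}
 \P^A[X^N_t\cap B=\emptyset]=\P^B[A\cap Y^N_t=\emptyset],
\end{equation}
and recovered both pairs by rescaling the particle numbers. Their mechanisms act on two sites at a time. We allow arbitrary mechanisms and arbitrary rates, call the pairs obtained in this way \emph{graphical} (Definition~\ref{d:graphical}), and find all of them.

Theorem~\ref{t:moment} states that a moment pair is graphical if and only if the $Q$-matrix of $X$ has the form
\begin{equation}\label{LKq}
 q(n,\cdot)=n\sum_{k\ne1}\pi_k(\delta_{n+k-1}-\delta_n)+c\,n(n-1)(\delta_{n-1}-\delta_n)+\int\bigl(p(n,\cdot)-\delta_n\bigr)\,\Lambda(\dd p).
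\end{equation}
The first term is independent branching and the second is Kingman coalescence. The integral describes events in which every particle chooses a random set of sites and the chosen sets are merged.

Our main result concerns Laplace pairs. We show that the limit
\begin{equation}\label{symbol}
 \psi(x,y):=\lim_{t\downarrow0}\frac{\E^x[e^{-y(X_t-x)}]-1}{t}
\end{equation}
exists for every such pair. Following \cite{FV25}, we call it the \emph{symbol}. Theorem~\ref{t:laplace} states that the pair is graphical if and only if
\begin{equation}\label{LK}
 \psi(x,y)=x\Psi(y)+y\hat\Psi(x)+\sigma x^2y^2+\int\bigl(D_\varphi(x,y)-xy\,D_\varphi(1,1)\bigr)\,\Lambda(\dd\varphi),
\end{equation}
where $\Psi,\hat\Psi$ are branching mechanisms, $\sigma\ge0$, and $D_\varphi(x,y):=e^{xy}\varphi(x,y)-1$. The four terms correspond to branching of $X$, branching of $Y$ (which $X$ feels as a drift), a common Brownian environment, and jumps governed by bipartite graphs. Section~\ref{s:proto} specifies the measures $\Lambda$ in \eqref{LKq} and \eqref{LK}. No moment condition is imposed.

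The criterion is explicit as soon as one of the processes is a diffusion. The diffusion coefficient must then be $c\,y(1-y)$ in a moment pair and $\beta x+\sigma x^2$ in a Laplace pair (Corollaries~\ref{c:momdiff} and~\ref{c:lapdiff}). In particular, there are dualities of both kinds that are not graphical. The open question in \cite{AH07}, whether its technique yields the self-duality of the resampling-selection model, has a negative answer however many sites a mechanism may use (Corollary~\ref{c:resem}). Finally, the state space $[0,\infty)$ in Theorem~\ref{t:laplace} cannot be replaced by $[0,\infty]$ (Proposition~\ref{p:explosion}).

The idea behind \eqref{LK} is that a mechanism sends a union of configurations to the union of their images. If a mechanism is close to the identity, then two independent parts of the population are very unlikely to be affected together. Hence the rate at which such mechanisms produce jumps of $X$ is additive in $x$. The same holds for $Y$, and the two facts leave only a polynomial of degree two in each variable undetermined.

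In the literature, graphical representations of additive systems go back to Harris \cite{Ha78} and Griffeath \cite{Gri79}. Swart \cite{Sw06} and Jansen and Kurt \cite{JK13} rescale dualities with the more general function $q^{|A\cap B|}$ and obtain the self-duality of the resampling-selection model in that way. Jansen and Kurt also show that, with mechanisms on two sites, this requires randomised mechanisms. Gonz\'alez Casanova and Span\`o \cite{GS18} and Gonz\'alez Casanova, Offenstadt and Siri-J\'egousse \cite{GOS26} construct ancestral graphs for the case of \eqref{LKq} in which the integral describes a $\Xi$-coalescent. The model for our converse statements is the classification of exchangeable coalescents by M\"ohle and Sagitov \cite{MS01} and Schweinsberg \cite{Sch00}. The analytic theory of Laplace duality is due to Foucart and Vidmar \cite{FV25}, who characterise the existence of a dual by complete monotonicity and exhibit a large cone of symbols. The symbols $x\Psi(y)+y\hat\Psi(x)$ are studied by Foucart \cite{Fo19} for quadratic $\hat\Psi$ and by Foucart and Rebotier \cite{FR26} in general. The latter leave open how these interactions emerge from discrete models; Theorem~\ref{t:laplace} provides such models for all non-explosive pairs.

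\section{Dual mechanisms}

Write $[N]:=\{1,\dots,N\}$. A \emph{mechanism} is a relation $R\subset[N]^2$. It acts on $A\subset[N]$ by $R[A]:=\{j:(i,j)\in R\text{ for some }i\in A\}$. Let $R^\dagger$ be the transposed relation. The following classical fact (cf.\ \cite{Ha78,Gri79}) shows that no other maps can occur in a pathwise version of \eqref{wedge}.

\begin{lemma}\label{l:relation}
Two maps $f,g$ on the subsets of $[N]$ satisfy
\[
 f(A)\cap B=\emptyset\iff A\cap g(B)=\emptyset\qquad\text{for all }A,B\subset[N]
\]
if and only if $f=R[\cdot]$ and $g=R^\dagger[\cdot]$ for some mechanism $R$.
\end{lemma}
\begin{proof}
For $f=R[\cdot]$ and $g=R^\dagger[\cdot]$, both sides say that $R\cap(A\times B)=\emptyset$. Conversely, let $R:=\{(i,j):j\in f(\{i\})\}$. Singletons $A$ give $g=R^\dagger[\cdot]$, and singletons $B$ then give $f=R[\cdot]$.
\end{proof}

For $N=2$ these are the $16$ mechanisms listed in \cite{AH07}. A \emph{graphical representation} assigns a rate $\lambda_N(R)\in[0,\infty)$ to each mechanism. At the times of independent Poisson processes with these rates, the forward process $X^N$ applies $R$ and the backward process $Y^N$ applies $R^\dagger$. Thus $X^N_t=R^N_t[X^N_0]$, where the random relation $R^N_t$ is the composition of the mechanisms up to time $t$. By time reversal, $Y^N_t$ has the law of $(R^N_t)^\dagger[Y^N_0]$, which gives \eqref{wedge}. The representation is \emph{exchangeable} if the rates are invariant under relabelling of the sites. In that case $|X^N|$ and $|Y^N|$ are Markov chains.

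Two uniformly chosen sets of sizes of order $a_N$ and $b_N$ are disjoint with a non-degenerate probability only if $a_Nb_N$ is of order $N$. Along subsequences, either one of $a_N,b_N$ is bounded or both diverge. This leads to two scalings. Any change of the time scale is absorbed in the rates.

\begin{definition}\label{d:graphical}
Let $X^N_0$ be uniformly distributed on the subsets of $[N]$ of size $n_N$.

A moment pair is \textbf{graphical} if there are graphical representations such that, whenever $n_N\equiv n$ and $t\ge0$, the law of $|X^N_t|$ converges to that of $X_t$ under $\P^n$.

A Laplace pair is \textbf{graphical} if there are graphical representations and numbers $a_N$ with
\begin{equation}\label{scale}
 a_N\to\infty,\qquad b_N:=N/a_N\to\infty,
\end{equation}
such that, whenever $n_N/a_N\to x>0$ and $t\ge0$, the law of $|X^N_t|/a_N$ converges to that of $X_t$ under $\P^x$.
\end{definition}

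The definition asks neither for exchangeable rates nor for convergence of paths or of the backward process. We shall see that all three can be achieved.

\begin{example}
Let $R:=\{(j,j):j\in[N]\}\cup(\{i\}\times T)$ with $|T|=\lfloor ua_N\rfloor$. Forwards, a particle at $i$ places offspring on all of $T$. Backwards, $i$ becomes occupied if $T$ contains a particle. Choose $(i,T)$ uniformly at total rate $b_N$. To leading order, $x=|X^N|/a_N$ jumps by $u$ at rate $x$, and $y=|Y^N|/b_N$ has drift $1-e^{-uy}$. This illustrates the term $x(e^{-uy}-1)$ in a symbol.
\end{example}

\section{Prototype dualities}\label{s:proto}

In this section we describe the effect of a single mechanism in each of the two scalings, and the closed cones generated by these effects.

We begin with the moment scaling. Let $S$ be a random finite subset of $\N$ taking finitely many values, let $S_1,S_2,\dots$ be independent copies, and put
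\[
 p_S(n,m):=\P\bigl[|S_1\cup\dots\cup S_n|=m\bigr],\qquad n,m\in\N_0.
\]
With respect to entrywise convergence, let $\cP$ be the closure of the set of all $p_S$, and let $\cQ$ be the closed convex cone generated by the matrices $p_S-I$. The set $\cP$ is compact, and it contains $I$ (take a uniform singleton in a large set). Put $\varrho(p):=2-p(1,1)-p(2,2)$. The union has $n$ points if all $S_i$ are singletons and no two coincide. Therefore
\begin{equation}\label{varrho}
 |p(n,m)-I(n,m)|\le1-p(n,n)\le n^2\varrho(p),\qquad p\in\cP.
\end{equation}

\begin{proposition}\label{p:Q}
A conservative $Q$-matrix on $\N_0$ belongs to $\cQ$ if and only if it has the form \eqref{LKq}, where $c\ge0$, the numbers $\pi_k\ge0$, $k\in\N_0\setminus\{1\}$, are summable, and $\Lambda$ is a measure on $\cP\setminus\{I\}$ with $\int\varrho\,\dd\Lambda<\infty$.
\end{proposition}

The proof is given in the appendix. For the Laplace scaling, let $\cL$ be the set of functions $\varphi\colon(0,\infty)^2\to[0,1]$ that are completely monotone in each variable. By Bernstein's theorem,
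\[
 \varphi(x,y)=\E[e^{-y\xi_x}]=\E[e^{-x\eta_y}]
\]
for $[0,\infty]$-valued random variables $\xi_x$ and $\eta_y$. The set $\cL$ is locally equi-Lipschitz, so it is compact and metrisable under pointwise convergence. Put
\[
 \iota(x,y):=e^{-xy},\qquad D_\varphi:=\varphi/\iota-1,\qquad\rho(\varphi):=D_\varphi(2,2)-4D_\varphi(1,1).
\]
The function $D_\varphi(x,y)=\E[e^{-y(\xi_x-x)}]-1$ is convex in $y$, and likewise in $x$.

Let $G$ be a finite bipartite graph with vertex classes $U,V$ and positive vertex weights $w$. Mark each $u\in U$ independently with probability $1-e^{-xw(u)}$, and let $A_x\subset V$ be the set of neighbours of marked vertices. Define
\[
 \varphi_G(x,y):=\E[e^{-yw(A_x)}],\qquad D_G:=D_{\varphi_G}.
\]
If each $v\in V$ is also marked, with probability $1-e^{-yw(v)}$, then $\varphi_G(x,y)$ is the probability that no edge has two marked ends. Hence the roles of $x$ and $y$ are symmetric and $\varphi_G\in\cL$. (These are void probabilities of exchangeable random measures in the sense of Kallenberg \cite{Ka90}, but we need no representation theorem.) Let $\cK\subset\cL$ be the closure of the set of all $\varphi_G$. Let $\cC$ be the set of pointwise limits on $(0,\infty)^2$ of finite sums $\sum_G\lambda_GD_G$ with $\lambda_G\ge0$.

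The first lemma shows that the single number $\rho(\varphi)$ controls the distance of $\varphi$ from $\iota$. We write $e_y(z):=e^{-yz}$ and $\|f\|_x:=\sup|f|+\sup_{[x/2,2x]}(|f'|+|f''|)$. For $x>0$ and all $z$, Taylor's formula gives
\begin{equation}\label{taylor}
 \bigl|f(z)-f(x)+f'(x)(e^{x-z}-1)\bigr|\le C_x\|f\|_x\,(e^{x-z}-1)^2.
\end{equation}

\begin{lemma}\label{l:gauge}
For $x,y,\theta>0$ there is a constant $C$ such that, for all $\varphi\in\cL$, each of
\[
 \E[(e^{x-\xi_x}-1)^2],\qquad\P[|\xi_x-x|>\theta],\qquad|D_\varphi(x,y)-xyD_\varphi(1,1)|
\]
is at most $C\rho(\varphi)$. Moreover, $\rho(\varphi)>0$ unless $\varphi=\iota$.
\end{lemma}
\begin{proof}
Write $D=D_\varphi$ and
\[
 \rho_x:=\E[(e^{x-\xi_x}-1)^2]=D(x,2)-2D(x,1),\qquad\hat\rho_y:=\E[(e^{y-\eta_y}-1)^2]=D(2,y)-2D(1,y).
\]
Then $\rho=\rho_2+2\hat\rho_1=\hat\rho_2+2\rho_1$, so these four quantities are at most $\rho$. By \eqref{taylor},
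\[
 |D(x,y)-yD(x,1)|\le C\rho_x,\qquad|D(x,y)-xD(1,y)|\le C\hat\rho_y.
\]
The second bound with $y=1,2$ gives $\rho_x\le x\rho_1+C\rho\le C'\rho$. Chebyshev's inequality gives the next claim. The first bound together with the second at $y=1$ gives the third. If $\rho=0$, then $\xi_x=x$ almost surely for every $x$.
\end{proof}

\begin{lemma}\label{l:convex}
Let $f_k$, $k\in\N$, be functions on $(0,\infty)^2$ that are convex in each variable.
\begin{enumerate}
\item[(i)] If $(f_k)$ is bounded at each rational point, then it is locally bounded and locally equi-Lipschitz.
\item[(ii)] Suppose that the $f_k$ remain separately convex when extended by $0$ to the axes, that $f_k\to\psi$ pointwise, and that $\psi(x,0+)=\psi(0+,y)=0$ for all $x,y>0$. Then $f_k\to\psi$ uniformly on $(0,M]^2$ for every $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) On a rectangle, $f_k$ is bounded above by its largest value at a corner. Reflection in a rational point, one coordinate at a time, turns local upper bounds into local lower bounds. Local bounds on convex functions give local Lipschitz bounds.

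(ii) The function $f_k(x,y)/(xy)$ is nondecreasing in each variable. So there is a $C\ge0$ such that $B_k:=Cxy-f_k\ge0$ on $[0,2M]^2$ for all $k$. A nonnegative concave function $g$ on $[0,2d]$ satisfies $g\le2g(d)$ on $[0,d]$. Hence $B_k(x,y)\le4B_k(M,\delta)$ for $x\le M$ and $y\le\delta\le M$. The right-hand side tends to $0$ as $k\to\infty$ and then $\delta\to0$. The other axis is treated in the same way, and (i) applies away from the axes.
\end{proof}

By (i), $\cC$ is a convex cone that is closed under pointwise convergence. A \emph{branching mechanism} is a function
\begin{equation}\label{Psi}
 \Psi(y)=\beta y^2-\alpha y+\int_{(0,\infty]}\bigl(e^{-uy}-1+y(1-e^{-u})\bigr)\,\nu(\dd u),\qquad y>0,
\end{equation}
with $\alpha\in\mathbb R$, $\beta\ge0$ and $\int(1\wedge u^2)\,\nu(\dd u)<\infty$. The next proposition is the core of the paper. It is also proved in the appendix.

\begin{proposition}\label{p:C}
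A function $\psi$ belongs to $\cC$ if and only if it has the form \eqref{LK}, where $\Psi,\hat\Psi$ are branching mechanisms, $\sigma\ge0$, and $\Lambda$ is a measure on $\cK\setminus\{\iota\}$ with $\int\rho\,\dd\Lambda<\infty$.
\end{proposition}

The integral in \eqref{LK} converges absolutely by Lemma~\ref{l:gauge}. For a Laplace pair, let $P_t$ be the semigroup of $X$, and put $\varphi_t(x,y):=P_te_y(x)$ and $D_t:=D_{\varphi_t}$. By duality, $\varphi_t\in\cL$ and $D_t$ vanishes on the axes. We close this section by showing that the symbol always exists. The proof combines Lemma~\ref{l:gauge} with the classical device of averaging a semigroup over time.

\begin{proposition}\label{p:symbol}
For every Laplace pair, $D_t/t$ converges as $t\downarrow0$, uniformly on $[0,M]^2$ for every $M$. The limit $\psi$ is continuous on $[0,\infty)^2$ and vanishes on the axes.
\end{proposition}
\begin{proof}
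Put $r_t:=\rho(\varphi_t)+|D_t(1,1)|$ and fix $x,y>0$. By \eqref{taylor} and Lemma~\ref{l:gauge}, $|P_tf(x)-f(x)|\le C\|f\|_x\,r_t$. For $a>0$ let
\[
 f_a:=\frac1a\int_0^aP_se_y\,\dd s=\frac1a\int_0^a\E^y[e_{Y_s}]\,\dd s.
\]
The norms $\|e_v\|_x$ are bounded in $v\ge0$, and $\|e_v-e_y\|_x\to0$ as $v\to y$. Hence $\|f_a-e_y\|_x\to0$ as $a\to0$. Taking $f=e_y-f_a$, we obtain
\begin{equation}\label{average}
 \Bigl|\frac{\varphi_t(x,y)-e^{-xy}}t-\frac1{at}\int_0^t(\varphi_{a+s}-\varphi_s)(x,y)\,\dd s\Bigr|\le\eps(a)\,\frac{r_t}t,
\end{equation}
where $\eps(a)\to0$ as $a\to0$. Used at $(1,1)$ and $(2,2)$, this gives $r_t/t\le C/a+C\eps(a)r_t/t$. So $r_t/t$ is bounded. The second term on the left of \eqref{average} converges as $t\downarrow0$, by right-continuity of paths. As $a$ is arbitrary, the first term converges too. Thus $\psi$ exists on $(0,\infty)^2$, and the convergence there is locally uniform by Lemma~\ref{l:convex}(i).

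By Lemma~\ref{l:convex}(ii) and symmetry, it remains to prove that $k(x):=-\psi(x,0+)$ vanishes. By convexity, $k$ is finite, nonnegative and concave, hence continuous, and $\psi(x,y)\le-(1-y)k(x)+y\psi(x,1)$ for $y\le1$. Suppose that $k(x_0)>0$. Then there are $\kappa,y_0>0$ and a compact neighbourhood $J\subset(0,\infty)$ of $x_0$ with $\psi\le-2\kappa$ on $J\times(0,y_0]$. Given $y\le y_0$, choose $h\le1$ such that $D_h(\cdot,y)\le-\kappa h$ on $J$. Let $T_h$ be the first multiple of $h$ that is at least $1$ or at which $X\notin J$. The Markov property at the multiples of $h$ gives
\[
 \E^{x_0}\bigl[e^{-y\sup_{s\le2}X_s}\bigr]\le\E^{x_0}\bigl[e^{-yX_{T_h}}\bigr]\le1-\kappa e^{-y_0\max J}\,\E^{x_0}[T_h].
\]
Now $T_h\ge1\wedge\inf\{s:X_s\notin J\}$, which is positive and does not depend on $h$ or $y$. The left-hand side tends to $1$ as $y\to0$, a contradiction.
\end{proof}

\section{The two scalings}

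Convergence of processes, written $\Rightarrow$, refers to the Skorohod topology. The two convergence lemmas used below are proved in Section~\ref{s:weak}.

\begin{theorem}\label{t:moment}
For a moment pair $(X,Y)$, the following are equivalent.
\begin{enumerate}
\item[(a)] The pair is graphical.
\item[(b)] The $Q$-matrix $q$ of $X$ has the form \eqref{LKq}, with parameters as in Proposition~\ref{p:Q}.
\item[(c)] There are exchangeable graphical representations such that $|X^N|\Rightarrow X$ and $|Y^N|/N\Rightarrow Y$ whenever the initial values converge.
\end{enumerate}
\end{theorem}

\begin{remark}
The moment duality in \cite[Theorem 4.1]{AH07} is the case in which only $\pi_0$, $\pi_2$ and $c$ may be nonzero.
\end{remark}

\begin{proof}
Clearly (c) implies (a). Assume (a). Given $R^N_t$, let $S:=R^N_t[\{i\}]$ with $i$ uniform in $[N]$. Samples of size $n$ with and without replacement differ by at most $n^2/N$ in total variation. So the transition matrix of $X$ at time $t$ is an entrywise limit of mixtures of matrices $p_S$. Subtracting $I$, dividing by $t$ and letting $t\to0$, we find $q\in\cQ$. Proposition~\ref{p:Q} gives (b).

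Assume (b), so that $q$ is an entrywise limit of finite sums $\sum_S\lambda_S(p_S-I)$. Given $S$ and large $N$, split $[N]$ into blocks of sizes $N\P[S=s]+O(1)$, one for each value $s$ of $S$. Relate every site in the block of $s$ to all elements of $s$, and relabel the sites by a uniform permutation. The size of the image of an $n$-set converges in law to $p_S(n,\cdot)$. Apply this random mechanism at rate $\lambda_S$. A diagonal argument yields exchangeable representations for which the $Q$-matrix of $|X^N|$ converges entrywise to $q$. Since $q$ is conservative, the rows converge in total variation. Since $X$ does not explode, $|X^N|$ and $X$, both started at $n$, can be coupled to agree on $[0,T]$ with probability tending to $1$.

A uniform $l$-set misses a given $k$-set with probability $(1-k/N)^l+O(l^2/N)$. For $|Y^N_0|=k$, \eqref{wedge} and the coupling therefore give
\[
 \E\bigl[(1-|Y^N_t|/N)^n\bigr]=\E^n\bigl[(1-k/N)^{X_t}\bigr]+o(1)=\E^{k/N}\bigl[(1-Y_t)^n\bigr]+o(1),
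\]
uniformly in $k\le N$ and $t\le T$. By duality, the semigroup of $Y$ is strongly continuous on $C[0,1]$. Lemma~\ref{l:markov} yields $|Y^N|/N\Rightarrow Y$.
\end{proof}

\begin{corollary}\label{c:momdiff}
Let $(X,Y)$ be a moment pair in which the generator of $Y$ acts on polynomials as $\sa f''+\sfb f'$. The pair is graphical if and only if, for some $c\ge0$ and summable $\pi_k\ge0$,
\[
 \sa(y)=c\,y(1-y),\qquad\sfb(y)=\sum_{k\ne1}\pi_k\bigl((1-y)-(1-y)^k\bigr),\qquad0<y<1.
\]
\end{corollary}
\begin{proof}
By duality, the generator of $1-Y$ maps $x^n$ to $\sum_mq(n,m)x^m$. The first two terms of \eqref{LKq} thus correspond exactly to the stated $\sa$ and $\sfb$, and we only have to show that $\Lambda=0$ for a graphical pair. Fix $x\in(0,1)$. For each $p\in\cP$ there is a $[0,1]$-valued $\zeta$ with $\E[\zeta^n]=\sum_mp(n,m)x^m$ for all $n$. Indeed, for $p_S$ take $\zeta=\P[S\subset B\mid B]$, where $B$ contains each integer independently with probability $x$, and then pass to limits. Apply the generator to $(\,\cdot-x)^4$ at the point $x$. Differential operators of order two give $0$, so $\int\E[(\zeta-x)^4]\,\dd\Lambda=0$. Hence $\Lambda$-almost every $p$ satisfies $\sum_mp(n,m)x^m=x^n$ for all $n$ and all rational $x\in(0,1)$. This means $p=I$.
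\end{proof}

For instance, the moment duality of the Wright--Fisher diffusion with efficiency \cite{GMP20}, whose diffusion coefficient is cubic, is not graphical. The genealogical explanation of that duality by Baake, Cordero and Dopmeyer \cite{BCD26} holds in expectation only. We turn to Laplace pairs.

\begin{theorem}\label{t:laplace}
For a Laplace pair $(X,Y)$, the following are equivalent.
\begin{enumerate}
\item[(a)] The pair is graphical.
\item[(b)] The symbol has the form \eqref{LK}, with parameters as in Proposition~\ref{p:C}.
\item[(c)] For every sequence $(a_N)$ satisfying \eqref{scale}, there are exchangeable graphical representations such that $|X^N|/a_N\Rightarrow X$ and $|Y^N|/b_N\Rightarrow Y$ whenever the initial values converge.
\end{enumerate}
\end{theorem}

\begin{remark}
The Laplace duality in \cite[Theorem 4.3]{AH07} is the case $\Psi(y)=\beta y^2-\alpha y$, $\hat\Psi(x)=\gamma x^2$, $\sigma=0$, $\Lambda=0$, with $a_N$ of order $\sqrt N$. Measures $\Lambda$ carried by the functions $e^{-\theta xy}$, $\theta\ge0$, add a multiplicative L\'evy environment.
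\end{remark}

\begin{proof}
Clearly (c) implies (a). Assume (a). Regard $R^N_t$ as a bipartite graph $G^N_t$ on two copies of $[N]$, with weights $a_N/N$ on the first copy and $1/a_N$ on the second. Let $X^N_0$ contain each site independently with probability $1-e^{-xa_N/N}$. Given its size, this set is uniform, and $|X^N_0|/a_N\to x$ in probability. Hence
\begin{equation}\label{mixture}
 \E\bigl[\varphi_{G^N_t}(x,y)\bigr]=\E\bigl[e^{-y|X^N_t|/a_N}\bigr]\longrightarrow\varphi_t(x,y).
\end{equation}
So $D_t\in\cC$ for all $t$, and therefore $\psi\in\cC$. Proposition~\ref{p:C} gives (b).

Assume (b). By Propositions~\ref{p:C} and~\ref{p:symbol} and Lemma~\ref{l:convex}(ii), $\psi$ is a limit of finite sums $\sum_G\lambda_GD_G$, uniformly on each square $[0,M]^2$. Given $G$ and large $N$, choose disjoint sets $S_u\subset[N]$, $u\in U$, of sizes $\lfloor w(u)b_N\rfloor$. Choose also disjoint sets $T_v\subset[N]$, $v\in V$, of sizes $\lfloor w(v)a_N\rfloor$. Let $R$ be the union of the sets $S_u\times T_v$ over the edges $uv$ of $G$, relabelled by a uniform permutation.

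Let $|A|=xa_N$ and $U'\subset U$. By \eqref{scale}, $A$ misses all $S_u$ with $u\in U'$ with probability $e^{-xw(U')}+o(1)$, uniformly in $x\le M$. By inclusion--exclusion, the vertices $u$ for which $S_u$ meets $A$ are asymptotically distributed as the marked vertices in the definition of $\varphi_G$. Consequently
\[
 \E\bigl[e^{-y|R[A]|/a_N}\bigr]=\varphi_G(x,y)+o(1),\qquad\E\bigl[e^{-x|R^\dagger[B]|/b_N}\bigr]=\varphi_G(x,y)+o(1),
\]
uniformly in $x,y\le M$. The second formula, in which $|B|=yb_N$, follows by symmetry. Apply this random mechanism at rate $\lambda_G$. A diagonal argument yields exchangeable representations for which $|X^N|/a_N$ satisfies hypothesis \eqref{generator} of Lemma~\ref{l:conv} for the pair $(X,Y)$, and $|Y^N|/b_N$ satisfies it for $(Y,X)$. That lemma gives (c).
\end{proof}

\begin{lemma}\label{l:local}
Let $\psi$ have the form \eqref{LK}, with $\Psi$ as in \eqref{Psi}. Suppose that $\psi(x,y)=\sa(x)y^2-\sfb(x)y$ for all $y>0$ and all $x$ in an open interval $J\ne\emptyset$. Then $\nu=0$, $\Lambda=0$, and $\sa(x)=\beta x+\sigma x^2$ on $J$.
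\end{lemma}
\begin{proof}
The combination $\psi(x,4)-4\psi(x,3)+6\psi(x,2)-4\psi(x,1)$ vanishes for $x\in J$. By \eqref{LK} it equals
\[
 x\int(e^{-u}-1)^4\,\nu(\dd u)+\int\E\bigl[(e^{x-\xi_x}-1)^4\bigr]\,\Lambda(\dd\varphi).
\]
So $\nu=0$, and $\Lambda$-almost every $\varphi$ satisfies $\varphi(x,\cdot)=\iota(x,\cdot)$ for all rational $x\in J$. By analyticity in $x$ this forces $\varphi=\iota$, whence $\Lambda=0$. It remains to compare the coefficients of $y^2$.
\end{proof}

Together with Theorem~\ref{t:laplace}, this gives the following corollary.

\begin{corollary}\label{c:lapdiff}
Let $(X,Y)$ be a Laplace pair in which the generator of $X$ acts on exponentials as $\sa f''+\sfb f'$. The pair is graphical if and only if $\sa(x)=\beta x+\sigma x^2$ with $\beta,\sigma\ge0$ and $-\sfb$ is a branching mechanism.
\end{corollary}

\begin{example}
A branching process with collisions \cite{FV22} has symbol $x\Psi(y)+x^2\Sigma(y)$, where $\Sigma$ is a nonnegative branching mechanism. Its dual is a diffusion with coefficient $\Sigma$. Hence such a Laplace pair is graphical exactly when $\Sigma$ has no jump part. For a concrete pair that is not graphical, take $\Psi=0$ and $\Sigma(y)=e^{-y}-1+y$. Then $X$ has drift $-x^2$ and jumps by $1$ at rate $x^2$, while $\dd Y_t=\sqrt{2\Sigma(Y_t)}\,\dd B_t$. Both are nonnegative local martingales, so they do not explode. They are dual by \cite[Corollary 4.4.13]{EK86}, since $x^2\Sigma(y)e^{-xy}$ is bounded.
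\end{example}

The resampling-selection model is the diffusion on $[0,1]$ with generator
\[
 c\,x(1-x)f''(x)+\bigl((b-d)x-bx^2\bigr)f'(x).
\]
For $b,c>0$ it is self-dual with respect to $e^{-bxy/c}$ \cite{AS05}. To derive this from \eqref{wedge}, both particle numbers have to converge to diffusions after rescaling, which leads to \eqref{scale}.

\begin{corollary}\label{c:resem}
Let $c>0$. There are no graphical representations and numbers $a_N$ satisfying \eqref{scale} such that $|X^N_t|/a_N$ converges to the resampling-selection model, in the sense of Definition~\ref{d:graphical}, for all starting points in $(0,1)$.
\end{corollary}
\begin{proof}
Suppose there are. After replacing $a_N$ by $a_N/3$, the limit is a diffusion on $[0,3]$ with $\sa(x)=c\,x(3-x)$. For each $t$, let $\varphi_t\in\cL$ be a subsequential limit of the left-hand side of \eqref{mixture}. Then $D_{\varphi_t}\in\cC$, and for $x<3$ the function $\varphi_t(x,\cdot)$ is the Laplace transform of this diffusion at time $t$. So $D_{\varphi_t}(x,y)/t\to\sa(x)y^2-\sfb(x)y$ for $x<3$ as $t\to0$, where $\sfb$ is the drift. In particular $D_{\varphi_t}/t$ stays bounded at $(1,1)$ and $(2,2)$, and hence at every point by Lemma~\ref{l:gauge}. By Lemma~\ref{l:convex}(i), a subsequence converges to some $\psi\in\cC$. Proposition~\ref{p:C} and Lemma~\ref{l:local} give $c\,x(3-x)=\beta x+\sigma x^2$ on $(0,3)$ with $\sigma\ge0$, which is impossible.
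\end{proof}

One might hope to extend Theorem~\ref{t:laplace} to processes on $[0,\infty]$, with convergence in Definition~\ref{d:graphical} understood in that space. The proof that (a) implies (b) is unchanged whenever the symbol exists. The converse is false.

\begin{proposition}\label{p:explosion}
There are Markov processes $X$ on $[0,\infty]$ and $Y$ on $[0,\infty)$ with $\E^x[e^{-yX_t}]=\E^y[e^{-xY_t}]$ for $x,y\in(0,\infty)$, whose symbol has the form \eqref{LK}, but which are not graphical.
\end{proposition}
\begin{proof}
Let $Y$ move as the square of a Brownian motion until it hits $0$. There it waits for an exponential time of mean $1$, jumps to $1$, and starts afresh. Put $\varphi_t(x,y):=\E^y[e^{-xY_t}]$. This is continuous in $y\ge0$. For $x,y>0$ the symbol is $2x^2y-x$, which is \eqref{LK} with $\Psi\equiv-1$ and $\hat\Psi(x)=2x^2$.

We claim that $\varphi_t(x,\cdot)$ is completely monotone. Fix $\lambda>0$ and let $u(y):=\int_0^\infty e^{-\lambda t}\varphi_t(x,y)\,\dd t$. The same quantity for squared Brownian motion is
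\[
 r(y):=\int_0^\infty e^{-\lambda t}(1+2xt)^{-1/2}\exp\Bigl(-\frac{xy}{1+2xt}\Bigr)\dd t.
\]
It is completely monotone and satisfies $\lambda r(0)-r'(0)=1$. The strong Markov property at the hitting time of $0$ gives $u(y)=r(y)+\kappa e^{-\sqrt{2\lambda y}}$ with $\kappa=u(0)-r(0)$. The holding time at $0$ gives $(\lambda+1)u(0)=1+u(1)$. Therefore
\[
 \kappa\bigl(\lambda+1-e^{-\sqrt{2\lambda}}\bigr)=r(1)-r(0)-r'(0)\ge0,
\]
by convexity of $r$. So $u$ is completely monotone, and the resolvent $U_\lambda$ of $Y$ preserves the mixtures of exponentials. The claim follows because $\varphi_t(x,\cdot)=\lim_n(\frac ntU_{n/t})^ne_x$.

By Bernstein's theorem there are subprobability kernels $p_t$ on $[0,\infty)$ with $\int e^{-yz}p_t(x,\dd z)=\varphi_t(x,y)$ for all $y\ge0$. They form a semigroup, since $\int\varphi_s(z,y)\,p_t(x,\dd z)=\E^y[\varphi_t(x,Y_s)]=\varphi_{t+s}(x,y)$. Sending the missing mass to an absorbing state $\infty$ defines $X$.

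For every graph $G$, the variable $\eta_y$ is stochastically nondecreasing in $y$. If the pair were graphical, \eqref{mixture} would transfer this property to the law of $Y_t$ under $\P^y$, first for $y>0$ and by continuity for $y\ge0$. But $\P^0[Y_t>3/4]\sim t$, whereas $\P^{1/2}[Y_t>3/4]=o(t)$ as $t\to0$.
\end{proof}

\section{Weak convergence of processes}\label{s:weak}

The first lemma is a standard criterion.

\begin{lemma}\label{l:markov}
Let $E$ be $[0,1]$ or $[0,\infty]$. Let $X$ be a c\`adl\`ag Markov process in $E$, started at $x$, whose transition operators are contractions $P_u$ of $C(E)$ with $\|P_uf-f\|_\infty\to0$ as $u\to0$. Let $Z^N$ be c\`adl\`ag processes in $E$ with natural filtrations $(\mathcal F^N_s)$ and $Z^N_0\to x$. Suppose that, for every $T$ and every $f$ in a set with dense span in $C(E)$,
\begin{equation}\label{approx}
 \E\bigl[f(Z^N_{s+u})\mid\mathcal F^N_s\bigr]=P_uf(Z^N_s)+o(1),
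\end{equation}
with an error bound that is deterministic and uniform in $s\ge0$ and $u\le T$. Then $Z^N\Rightarrow X$.
\end{lemma}
\begin{proof}
Relation \eqref{approx} extends to all $f\in C(E)$, and induction gives convergence of the finite-dimensional distributions. For a homeomorphism $g\colon E\to[0,1]$,
\[
 \E\bigl[(g(Z^N_{s+u})-g(Z^N_s))^2\mid\mathcal F^N_s\bigr]\le\|P_u(g^2)-g^2\|_\infty+2\|P_ug-g\|_\infty+o(1).
\]
This gives tightness by \cite[Theorem 3.8.6 and Remark 3.8.7]{EK86}.
\end{proof}

The second lemma uses the dual process in place of moment bounds. Its first step is a localised form of the usual interpolation between two dual processes; cf.\ \cite[Theorem 4.4.11]{EK86} and the refinement in \cite{FV25}.

\begin{lemma}\label{l:conv}
Let $(X,Y)$ be a Laplace pair with symbol $\psi$. Let $Z^N$ be Markov chains on finite sets $E_N\subset[0,\infty)$ with generators $\mathcal G^N$. Suppose that, for every $L$,
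\begin{equation}\label{generator}
 \eps_N(L):=\sup\bigl\{|\mathcal G^Ne_y(z)-\psi(z,y)e^{-zy}|:z\in E_N\cap[0,L],\ y\in[0,L]\bigr\}\longrightarrow0.
\end{equation}
If $Z^N_0\to x\in[0,\infty)$, then $Z^N\Rightarrow X$, where $X_0=x$.
\end{lemma}
\begin{proof}
By duality, $P_ue_y=\varphi_u(\cdot,y)$ is monotone and extends continuously to $[0,\infty]$. As $u\to0$ it converges to $e_y$ pointwise on $[0,\infty)$, and hence uniformly. The functions $e_y$, $y\ge0$, span a dense subspace of $C[0,\infty]$. So $(P_u)$ is as required in Lemma~\ref{l:markov}, and $\varphi_u(z,y)$ is continuous in $u$.

Fix $M$, write $Z=Z^N$, and let $\tau:=\inf\{s:Z_s>M\}$. We claim that, for $L\ge M$ and $z\in E_N$,
\begin{equation}\label{stopped}
 \bigl|\E^z[\varphi_{t-t\wedge\tau}(Z_{t\wedge\tau},y)]-\varphi_t(z,y)\bigr|\le t\,\eps_N(L)+2\,\P^y\Bigl[\sup_{s\le t}Y_s>L\Bigr].
\end{equation}
Take $Y$ independent of $Z$, and put $h:=t/n$, $i:=n\wedge\min\{j:Z_{jh}>M\}$ and
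\[
 W_j:=\exp\bigl(-Z_{jh}Y_{(n-j)h}\bigr),\qquad\Gamma_j:=\{j<i\}\cap\{Y_{lh}\le L\text{ for all }l\le n-j-1\}.
\]
Condition on $Z$ up to time $jh$ and on $Y$ up to time $(n-j-1)h$, and call their terminal values $z'$ and $y'$. This determines $\Gamma_j$, and the conditional mean of $W_{j+1}-W_j$ is $\E^{z'}[e^{-y'Z_h}]-\varphi_h(z',y')$. On $\Gamma_j$ we have $z',y'\le L$. By Proposition~\ref{p:symbol}, the conditional mean then has modulus at most $h\eps_N(L)+o(h)$, uniformly as $h\to0$ for fixed $N$. Hence $W:=\sum_{j<n}(W_{j+1}-W_j)\1_{\Gamma_j}$ satisfies $|\E[W]|\le t\eps_N(L)+o(1)$.

The indices $j$ for which $\Gamma_j$ occurs form an interval, so the sum telescopes and $|W|\le1$. If $\sup_{s\le t}Y_s\le L$, then $W=W_i-W_0$. Also $\E[W_i-W_0]=\E^z[\varphi_{t-ih}(Z_{ih},y)]-\varphi_t(z,y)$. As $n\to\infty$, we have $ih\to t\wedge\tau$, and eventually $Z_{ih}=Z_{t\wedge\tau}$. This proves \eqref{stopped}.

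Let $\tilde Z^N$ agree with $Z^N$ up to time $\tau$ and continue from $Z^N_\tau$ as an independent copy of $X$. Then $\tilde Z^N$ satisfies \eqref{approx} for $f=e_y$. On $\{\tau\le s\}$ there is no error. On $\{\tau>s\}$ we use the Markov property of $Z^N$ and \eqref{stopped}, whose right-hand side vanishes as $N\to\infty$ and then $L\to\infty$. Lemma~\ref{l:markov} gives $\tilde Z^N\Rightarrow X$ as $[0,\infty]$-valued processes, for every $M$. It follows that
\[
 \limsup_{N\to\infty}\P[\tau\le t]=\limsup_{N\to\infty}\P\Bigl[\sup_{s\le t}\tilde Z^N_s>M\Bigr]\le\P^x\Bigl[\sup_{s\le t+1}X_s\ge M\Bigr],
\]
which tends to $0$ as $M\to\infty$. Therefore $Z^N\Rightarrow X$ in $[0,\infty]$. All these processes have c\`adl\`ag paths in $[0,\infty)$, so the convergence holds there as well.
\end{proof}

\medskip\noindent\textbf{Open Question:} Proposition~\ref{p:explosion} shows that for explosive processes the symbol alone does not decide whether a duality is graphical. We do not know which boundary conditions at $0$ and $\infty$ are compatible with a graphical representation. Is stochastic monotonicity of both processes, together with \eqref{LK}, sufficient?

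\section*{Appendix}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

Here we prove Propositions~\ref{p:Q} and~\ref{p:C}. In both proofs we first separate the mechanisms that are close to the identity from the others.

\begin{lemma}\label{l:split}
Let $\rho\ge0$ be a continuous function on a compact metric space that vanishes at exactly one point $o$. Let $\mu_k$ be finite measures with $\sup_k\int\rho\,\dd\mu_k<\infty$. Along a subsequence, there are $\eps_k\to0$ and a measure $\Lambda$ on the complement of $o$ with $\int\rho\,\dd\Lambda<\infty$, such that
\[
 \int_{\{\rho>\eps_k\}}F\,\dd\mu_k\longrightarrow\int F\,\dd\Lambda
\]
for every continuous $F$ with $|F|\le C\rho$ for some $C$.
\end{lemma}
\begin{proof}
Along a subsequence, $\rho\mu_k$ converges weakly to a finite measure $\kappa$. If $\kappa(\rho=\eps)=0$, the restrictions to $\{\rho>\eps\}$ converge too. If $\eps_k\to0$ slowly enough, then $\1_{\{\rho>\eps_k\}}\rho\mu_k$ converges weakly to $\1_{\{\rho>0\}}\kappa$. Put $\Lambda:=\rho^{-1}\1_{\{\rho>0\}}\kappa$, and note that $F/\rho$ is bounded and continuous away from $o$.
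\end{proof}

We write $\mu'_k$ for the restriction of $\mu_k$ to $\{\rho\le\eps_k\}$. Any quantity that is uniformly $o(\rho)$ as $\rho\to0$ has a $\mu'_k$-integral tending to $0$. We also use that a closed convex cone contains every convergent integral of its elements. This follows from the separation theorem, applied at finitely many entries or rational points at a time.

\begin{proof}[Proof of Proposition~\ref{p:Q}]
We first check that each term of \eqref{LKq} lies in $\cQ$. For the integral this follows from \eqref{varrho}. If $S$ is a uniform singleton in $[l]$, then $l(p_S-I)(n,\cdot)\to\binom n2(\delta_{n-1}-\delta_n)$ as $l\to\infty$. If $S$ is instead a uniform $k$-subset of $[l]$ with probability $\eps$, and a uniform singleton otherwise, then $\eps^{-1}(p_S-I)(n,\cdot)\to n(\delta_{n+k-1}-\delta_n)$ as $l\to\infty$ and then $\eps\to0$.

Conversely, let $q=\lim_l\int(p_S-I)\,\dd\mu_l$ with finitely supported measures $\mu_l$. Then $\int\varrho\,\dd\mu_l\to-q(1,1)-q(2,2)$. By \eqref{varrho} and Lemma~\ref{l:split}, the part $\{\varrho>\eps_l\}$ converges along a subsequence to the integral in \eqref{LKq}.

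For the remaining part, fix $n,m\in\N_0$ and write $\varrho=\varrho(p_S)$. Consider the events $B_i:=\{|S_i|\ne1\}$ and $C_{ij}:=\{S_i=S_j\text{ is a singleton}\}$, where $i,j\le n$ and $i\neq j$. Each has probability at most $\varrho$. Put $\omega(v):=\P[S=\{v\}]$. Then $\sum_v\omega(v)^2=\P[C_{12}]\le\varrho$, so $\omega\le\sqrt\varrho$. Events with disjoint indices are independent, $B_i\cap C_{ij}=\emptyset$, and $\P[C_{12}\cap C_{13}]=\sum_v\omega(v)^3\le\varrho^{3/2}$. Hence the probability that two different events occur is $O(\varrho^{3/2})$. Furthermore, for $j\neq i$,
\[
 \P\bigl[B_i,\ |S_i|\le m,\ S_j\text{ is a singleton contained in }S_i\bigr]\le m\varrho^{3/2}.
\]
Outside these exceptional cases, the union of $S_1,\dots,S_n$ has $n$ points if no event occurs, and $n-1$ points if some $C_{ij}$ occurs. If $B_i$ occurs, then it has $n-1+|S_i|$ points, or else both its size and this number exceed $m$. Thus, at the entry $m$,
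\[
 p_S(n,\cdot)-\delta_n=n\sum_{k\ne1}\P[|S|=k]\,(\delta_{n+k-1}-\delta_n)+\binom n2\P[C_{12}]\,(\delta_{n-1}-\delta_n)+O(\varrho^{3/2}).
\]
Along a further subsequence, the $\mu'_l$-integrals of $\P[|S|=k]$, $\P[C_{12}]$ and $\P[|S|\ne1]$ converge to limits $\pi_k$, $2c$ and $\sum_k\pi_k+\pi_\infty$, where $\pi_\infty\ge0$ by Fatou's lemma. This gives \eqref{LKq} with an additional term $-n\pi_\infty\delta_n$. The row $q(1,\cdot)$ sums to zero and the matrices in $\cP$ are substochastic, so $\pi_\infty=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:C}]
We first check that each term of \eqref{LK} lies in $\cC$. Note that $D_\varphi\in\cC$ for $\varphi\in\cK$. Disjoint unions of graphs show that $\cK$ is closed under products. A single edge with weights $s,u$ has $\varphi_G=1-(1-e^{-sx})(1-e^{-uy})$. Taking $n$ copies with $s=u=\sqrt{\theta/n}$, we see that $e^{-\theta xy}\in\cK$ for all $\theta>0$. With $\theta=1\pm\eps$ and $\eps\to0$ we obtain $\pm xy\in\cC$, and by adding the two we obtain $x^2y^2\in\cC$. The product of $\iota$ and a single edge has $D_\varphi=-(1-e^{-sx})(1-e^{-uy})$. Dividing by $s$ and letting $s\to0$ gives $x(e^{-uy}-1)\in\cC$ for $u\in(0,\infty)$, and then for $u=\infty$. Adding $uxy$, dividing by $u^2$ and letting $u\to0$ gives $xy^2\in\cC$. Integration and symmetry now give all terms of \eqref{LK}.

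Conversely, let $\psi=\lim_k\int D_G\,\mu_k(\dd G)$ with finitely supported measures $\mu_k$, and write $\rho$ for $\rho(\varphi_G)$. Constants in $O(\cdot)$ do not depend on $G$.

\medskip\noindent\emph{Step 1: the integral term.}
We have $\int\rho\,\dd\mu_k\to\psi(2,2)-4\psi(1,1)$. By Lemma~\ref{l:gauge}, we can apply Lemma~\ref{l:split} on $\cK$ with $F(\varphi)=D_\varphi(x,y)-xyD_\varphi(1,1)$. Let $\psi_0$ be $\psi$ minus the resulting integral in \eqref{LK}. Then, for some real numbers $c_k$,
\[
 \psi_0(x,y)=\lim_k\Bigl(\int D_G(x,y)\,\mu'_k(\dd G)+c_kxy\Bigr).
\]

\medskip\noindent\emph{Step 2: the jump measure of $\psi_0$.}
Fix $x>0$ and define a measure on $[-x,\infty]$ by
\[
 m^k_x(\dd z):=(e^{-z}-1)^2\int\P[w(A_x)-x\in\dd z]\,\mu'_k(\dd G).
\]
Its total mass converges to $\psi_0(x,2)-2\psi_0(x,1)$. For $y>0$, the integral $\int e^{-yz}m^k_x(\dd z)$ converges to $\psi_0(x,y+2)-2\psi_0(x,y+1)+\psi_0(x,y)$. So $m^k_x$ converges weakly to a finite measure $m_x$. The function
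\[
 \chi_y(z):=\frac{e^{-yz}-1+y(1-e^{-z})}{(e^{-z}-1)^2},\qquad\chi_y(0):=\frac{y(y-1)}2,
\]
is continuous on $[-x,\infty]$. Therefore
\[
 \psi_0(x,y)=y\,\psi_0(x,1)+\int\chi_y\,\dd m_x.
\]
Let $J_x(\dd z):=(e^{-z}-1)^{-2}m_x(\dd z)$ for $z\ne0$. We show that $J_x$ is carried by $(0,\infty]$ and is linear in $x$. Both facts rest on the observation that the union of independent copies of $A_x$ and $A_{x'}$ has the law of $A_{x+x'}$.

\medskip\noindent\emph{Step 3: there are no negative jumps.}
Let $l\ge4$, $h:=x/l$ and $\theta:=h/l^2$. Let $A^1,\dots,A^l$ be independent copies of $A_h$. Call a pair $\{i,j\}$ \emph{good} if $w(A^i)$ and $w(A^j)$ are within $\theta$ of $h$, and $w(A^i\cup A^j)$ is within $\theta$ of $2h$. A good pair satisfies $w(A^i\cap A^j)\le3\theta$. By Lemma~\ref{l:gauge}, a given pair is bad with probability $O(\rho)$. By independence, two disjoint bad pairs exist with probability $O(\rho^2)$. If they do not exist, we can delete two indices so that all remaining pairs are good. Bonferroni's inequality then gives
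\[
 w(A^1\cup\dots\cup A^l)\ge(l-2)(h-\theta)-\tfrac32l^2\theta\ge x-4h.
\]
Thus $\P[w(A_x)-x<-4x/l]=O(\rho^2)$. Hence $m_x$ vanishes on the relatively open set $[-x,-4x/l)$ for every $l$, and so on $[-x,0)$.

\medskip\noindent\emph{Step 4: the jump measure is additive.}
Let $g$ be a $[0,1]$-valued Lipschitz function that vanishes on $(-\infty,2\delta]$ and is constant on $[L,\infty]$, for some $\delta,L>0$. Let $A$ and $A'$ be independent copies of $A_x$ and $A_{x'}$. We claim that
\[
 \sup_{B\subset V}\E\bigl|g\bigl(w(B\cup A')-x-x'\bigr)-g\bigl(w(B)-x\bigr)\bigr|\longrightarrow0\qquad\text{as }\rho\to0,
\]
uniformly in $G$. If $w(B)\ge L':=L+x+x'$, the two terms are equal. Otherwise, we use that their arguments differ by $w(A')-x'-w(B\cap A')$, and that $w(A')\to x'$ in probability by Lemma~\ref{l:gauge}. To treat the overlap, let $f(v):=\P[v\in A',\,w(A')\le2x']$, and let $A''$ be an independent copy of $A'$. Then
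\[
 \sum_vw(v)f(v)^2=\E\bigl[w(A'\cap A'');\ w(A')\le2x',\ w(A'')\le2x'\bigr]\longrightarrow0,
\]
because $w(A'\cap A'')=w(A')+w(A'')-w(A'\cup A'')\to0$ in probability. By the Cauchy--Schwarz inequality,
\[
 \E\bigl[w(B\cap A');\ w(A')\le2x'\bigr]=\sum_{v\in B}w(v)f(v)\le\Bigl(L'\sum_vw(v)f(v)^2\Bigr)^{1/2}\longrightarrow0.
\]
This proves the claim.

Now put $Z:=w(A)-x$, $Z':=w(A')-x'$ and $Z'':=w(A\cup A')-x-x'$, so that $Z''\le Z+Z'$. Consider $g(Z'')-g(Z)-g(Z')$. It vanishes if $Z\le\delta$ and $Z'\le\delta$. The events $\{Z>\delta\}$ and $\{Z'>\delta\}$ are independent and have probability $O(\rho)$, so their intersection contributes $O(\rho^2)$ to the mean. On $\{Z>\delta\ge Z'\}$ we have $g(Z')=0$. Conditioning on $A$ and using the claim with $B=A$, we see that this event contributes $o(\rho)$. The last case is symmetric. Integration against $\mu'_k$ gives
\[
 \int g\,\dd J_{x+x'}=\int g\,\dd J_x+\int g\,\dd J_{x'}.
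\]
A nonnegative additive function on $(0,\infty)$ is linear, and the functions $g$ determine Radon measures on $(0,\infty]$. Hence $J_x=x\nu$ with $\nu:=J_1$, and $\int(1\wedge u^2)\,\nu(\dd u)<\infty$.

\medskip\noindent\emph{Step 5: the remaining polynomial.}
Let $\Psi_1$ be the integral in \eqref{Psi} for this $\nu$. By Steps 2--4, for fixed $x$ the function $\psi_0(x,y)-x\Psi_1(y)$ is a linear combination of $y$ and $y^2$, and the coefficient of $y^2$ is $m_x(\{0\})/2\ge0$. Exchanging the two vertex classes gives a branching mechanism $\hat\Psi_1$ with the corresponding property in $x$. Therefore $\psi_0(x,y)-x\Psi_1(y)-y\hat\Psi_1(x)$ is a combination of $y,y^2$ for fixed $x$, and a combination of $x,x^2$ for fixed $y$. So it equals
\[
 -\alpha xy+\beta xy^2+\gamma x^2y+\sigma x^2y^2,
\]
where $\beta x+\sigma x^2\ge0$ and $\gamma y+\sigma y^2\ge0$ for all $x,y>0$. This forces $\beta,\gamma,\sigma\ge0$. With $\Psi(y):=\Psi_1(y)+\beta y^2-\alpha y$ and $\hat\Psi(x):=\hat\Psi_1(x)+\gamma x^2$ we obtain \eqref{LK}.
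\end{proof}

\end{document}
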